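\documentclass[prd,aps,onecolumn,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cK}{{\cal K}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\ep}{\epsilon}
\newcommand{\ee}{{\rm e}}

\begin{document}

\title{Nonlocal-in-time scattering of binary systems at the sixth post-Newtonian accuracy and to all orders in $G$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first-order-tail contribution to the two-body scattering angle is known, at the sixth post-Newtonian (6PN) accuracy, through order $G^7$. We determine it to all orders in $G$, for any mass ratio. The 6PN tail action is reduced, exactly in the eccentricity, to six integrals along a Newtonian hyperbola. Each order in $G$ follows from them by a finite recursion with rational coefficients. We prove that the resulting large-eccentricity series converges for every hyperbolic orbit. At all even orders in $G$, the 5PN coefficients and the mass-ratio-dependent 6PN ones are shown to be $\pi$ times rational combinations of $1$, $\ln2$ and odd zeta values. We give the complete 6PN-accurate $O(G^8)$ term. It contains $\zeta(5)$, and also the constant $\pi^2+12\ln^22$, which comes from the square of the periastron advance.
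\end{abstract}

\maketitle

\section{Introduction}

From the fourth post-Newtonian (4PN) order on, the conservative dynamics of two gravitating bodies contains a tail interaction that is nonlocal in time \cite{DJS}. The approach of Ref.~\cite{BDG19} treats the local and nonlocal parts of the Hamiltonian separately, and describes each by gauge-invariant functions. For hyperboliclike motions, the nonlocal part of the scattering angle follows from the time integral $W$ of the nonlocal Hamiltonian \cite{BD17}. In the notation defined below,
\begin{equation}\label{chi}
\frac12\chi^{\rm tail,h}=\frac1{2\nu}\frac{\partial W}{\partial j}
=\nu\sum_{n\ge0}\frac{p^{4-n}}{j^{4+n}}A_n ,\qquad
A_n=\sum_{q,k}\Big[A_{nqk}+A^{\ln}_{nqk}\ln\frac p2\Big]p^q\nu^k .
\end{equation}
The coefficient $A_n$ belongs to the order $G^{n+4}$. The values $q=0,2,4$ correspond to the 4PN, 5PN and 6PN levels.

Bini, Damour and Geralico \cite{BDG} obtained $A_0$, $A_1$ and $A_2$ at the 6PN accuracy, the last one partly numerically. With Laporta and Mastrolia, they then computed $A_2$ and $A_3$ analytically, by means of harmonic polylogarithms and Mellin transforms \cite{G6,G7}. To our knowledge, $G^7$ is still the highest order reached at the 5PN and 6PN levels. The results of Ref.~\cite{G7} are the nonlocal input of the recent 6PN scattering angle of Ref.~\cite{AF}.

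Progress has also been made in other directions. The orders $G^4$ and $G^5$ are now known far beyond 6PN \cite{DKLP}. Frequency-domain expansions of the radiated energy, and of its tail corrections, were developed in Refs.~\cite{BG1,BG2}. The link between the unbound and the bound tail actions was studied in Refs.~\cite{CKP,Porto}.

Here we remove the truncation in $G$ at the 6PN accuracy. References \cite{BDG,G7} expand the integrand first, and then meet new integrals at each order. We instead reduce the problem before expanding it. Section \ref{red} expresses all the multipole moments through four amplitudes. Section \ref{all} reduces $W$ to six integrals and proves that its expansion converges. Section \ref{trans} identifies the numbers that can appear in the $A_n$. Section \ref{final} gives $A_4$.

Integration-by-parts identities and differential equations are standard tools for Feynman integrals \cite{IBP}. The use of a Mellin parameter for the tail logarithm is taken from Ref.~\cite{G7}. Our two time variables are those of the classical proof of Lambert's theorem. We claim no novelty at the 4PN level, where only Bessel functions enter.

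\subsection*{Notation}

We set $G=c=m_1+m_2=1$, so that $\nu=m_1m_2$ and $j=J/\nu$. The total energy is $E=\sqrt{1+2\nu(\gamma-1)}$, and $p\equiv p_\infty=\sqrt{\gamma^2-1}$. From the harmonic-coordinate quasi-Keplerian elements $\bar a_r$, $e_t$, $e_r$ we define
\begin{equation}
u=\frac1{\bar a_r},\qquad e=e_t,\qquad b=\sqrt{e^2-1},\qquad y=\frac1{b^2},\qquad a=\frac{\bar a_re_r}{e_t}.
\end{equation}
The mean motion is $\bar n$, and frequencies are measured by $w=\omega/\bar n$ or $x=bw$. We write $\ee$ for the base of the exponential, $\gamma_E$ for Euler's constant, and $\zeta_k=\zeta(k)$.

\section{Reminder about the tail action}

The first-order-tail action, with the harmonic-coordinate cutoff of Ref.~\cite{BDG}, is $W=W_1+W_2$, where
\begin{equation}
W_1=-E\,{\rm Pf}_{2s}\!\iint\frac{dt\,dt'}{|t-t'|}{\cal F}(t,t'),\qquad
W_2=2E\int dt\,{\cal F}(t,t)\ln\frac{r(t)}s .
\end{equation}
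The scale $s$ cancels in the sum. With a prime denoting evaluation at $t'$, the time-split flux is
\begin{equation}
{\cal F}=\tfrac15I^{(3)}_{ab}I'^{(3)}_{ab}+\tfrac1{189}I^{(4)}_{abc}I'^{(4)}_{abc}+\tfrac{16}{45}J^{(3)}_{ab}J'^{(3)}_{ab}
+\tfrac1{9072}I^{(5)}_{abcd}I'^{(5)}_{abcd}+\tfrac1{84}J^{(4)}_{abc}J'^{(4)}_{abc}.
\end{equation}
It is needed at the fractional 2PN accuracy.

For planar motion the moments split into azimuthal modes $I_{lm}$ and $J_{lm}$, listed in Appendix \ref{mom}. We normalize their Fourier transforms as
\begin{equation}
M_{lm}=\frac{\bar n}{a^l}\int dt\,\ee^{i\omega t}I_{lm},\qquad
N_{lm}=\frac1{a^{l+1}}\int dt\,\ee^{i\omega t}J_{lm}.
\end{equation}
They are real when $t$ and $\phi$ are measured from the periastron. The frequency-domain form of $W_1$ \cite{BD17,BDG} then reads
\begin{equation}\label{W1}
W_1=\frac{\nu^2E\,\bar n^5a^4}{\pi}\int_{-\infty}^\infty dw\,\cP(w)\ln\big(2s\bar n|w|\ee^{\gamma_E}\big),
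\end{equation}
with
\begin{align}\label{P}
\cP={}&w^6\Big(\frac{M_{22}^2}{10}+\frac{M_{20}^2}{30}\Big)
+(1-4\nu)(\bar na)^2\Big[w^8\Big(\frac{M_{33}^2}{756}+\frac{M_{31}^2}{1260}\Big)+\frac{8}{45}w^6N_{21}^2\Big]\nonumber\\
&+(1-3\nu)^2(\bar na)^4\Big[\frac{w^{10}}{9072}\Big(\frac{M_{44}^2}8+\frac{M_{42}^2}{14}+\frac{9M_{40}^2}{280}\Big)
+\frac{w^8}{84}\Big(\frac{N_{32}^2}6+\frac{N_{30}^2}{10}\Big)\Big].
\end{align}

\section{Reduction of the multipole moments to four amplitudes}\label{red}

\subsection{Keplerian form of the 2PN motion}

We use an auxiliary Newtonian hyperbola of eccentricity $e$,
\begin{equation}
\rho=e\cosh v-1,\qquad \ell=e\sinh v-v,\qquad V=\int_0^v\frac{b\,dv}{\rho}.
\end{equation}
A dot over $\rho$ or $V$ means $d/d\ell$. Then
\begin{equation}\label{kep}
\rho^2\dot\rho^2=\rho^2+2\rho-b^2,\qquad \dot V=\frac b{\rho^2},\qquad
e\rho\,\ee^{iV}=b^2-\rho+ib\rho\dot\rho .
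\end{equation}
We start from the 2PN quasi-Keplerian solution \cite{Cho}, with the elements given in Eq.~(2.3) of Ref.~\cite{BG1}. The shift $v\to v-\frac18u^2\nu(15-\nu)\dot\rho/\rho$ removes the term $g_t\sin V$ from its Kepler equation. Expanding also $e_\phi$ around $e$, we find
\begin{align}
\bar nt&=\ell+fV,\label{orb1}\\
\frac ra&=\rho-u\big(4-\tfrac32\nu\big)-u^2\Big[16-\tfrac{67}8\nu+\tfrac{15}8\nu^2+(4-7\nu)y+\tfrac18\nu(15-\nu)\dot\rho^2\Big],\\
\phi&=(1+k)V+\frac{\dot\rho}{b}\Big\{u(4-\nu)+u^2\Big[16-\tfrac{11}2\nu+\nu^2+\frac{115-30\nu+2\nu^2}4y
+\frac{33+2\nu+2\nu^2}{4\rho}-\frac{\nu(7+\nu)b^2}{4\rho^2}\Big]\Big\},\label{orb3}
\end{align}
where
\begin{equation}
f=\frac{3(5-2\nu)u^2}{2b},\qquad k=3uy+\tfrac14u^2y\big[87-30\nu+(129-54\nu)y\big].
\end{equation}
The links to $p$ and $j$ are
\begin{align}\label{links}
1/u&=p^{-2}+2+(4-7\nu)/j^2,\qquad (\bar na)^2=u+(1+2\nu)u^2+O(u^3),\nonumber\\
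b^2&=p^2j^2\big[1+(4-2\nu)p^2+(12-7\nu+3\nu^2)p^4\big]+2(1-\nu)p^2+(1+9\nu+3\nu^2)p^4-2(4-7\nu)p^2/j^2,\nonumber\\
\ln(\bar n/p^3)&=\tfrac12(3-\nu)p^2+\tfrac18(18+\nu+2\nu^2)p^4,\nonumber\\
\ln(E\bar n^5a^4/p^7)&=(4\nu-\tfrac12)p^2+(\tfrac{13}4-2\nu-2\nu^2)p^4 .
\end{align}

\subsection{The 2PN-accurate Fourier amplitudes}

The terms $kV$ and $fV$ enter a mode of azimuthal number $m$ through the single phase $\ee^{i\kappa V}$, with
\begin{equation}\label{kappa}
\kappa=mk+wf .
\end{equation}
We keep this phase unexpanded, and define
\begin{equation}
F^\mu_n=\int d\ell\,\rho^n\,\ee^{iw\ell+i\mu V},\qquad
G^\mu_n=\int d\ell\,i\dot\rho\,\rho^n\,\ee^{iw\ell+i\mu V}.
\end{equation}
These are Fourier transforms of tempered functions, taken at $w\neq0$. Terms supported at $w=0$ play no role, because the differentiated moments in ${\cal F}$ decay at large times. Integration by parts and Eq.~\eqref{kep} give, at fixed $\mu$,
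\begin{align}
wF_n&=nG_{n-1}-\mu bF_{n-2},\label{ibp1}\\
wG_n&=-nF_{n-1}-(2n-1)F_{n-2}+(n-1)b^2F_{n-3}-\mu bG_{n-2}.\label{ibp2}
\end{align}

We insert Eqs.~\eqref{orb1}--\eqref{orb3} in the modes of Appendix \ref{mom}, with $\bar n\,dt=(1+fb/\rho^2)d\ell$. We then use Eqs.~\eqref{ibp1} and \eqref{ibp2} to eliminate the lowest powers of $\rho$. With $\mu=m+\kappa$ in each mode, the result is
\begin{align}\label{modes}
M_{22}={}&F_2+u\Big[(1-3\nu)\big(\tfrac9{14}+\tfrac5{21}x\big)F_2-\tfrac{52-2\nu}7F_1+2(4-\nu)\frac{G_2}b\Big]\nonumber\\
&+u^2\Big[(c_1+c_2x+c_3x^2)F_2+(c_4+c_5x)F_1+(c_6+c_7x)\frac{G_2}b+\tfrac{53-54\nu}7F_0\Big],\nonumber\\
M_{20}={}&F_2+u\Big[\tfrac9{14}(1-3\nu)F_2-\tfrac{52-2\nu}7F_1\Big]+u^2\big[c_0F_2+c_8F_1+c_9b^2F_{-1}\big],\nonumber\\
M_{33}={}&F_3+u\Big[\big(\tfrac{5-19\nu}6+\tfrac{1-2\nu}3x\big)F_3-\tfrac{67-2\nu}6F_2+3(4-\nu)\frac{G_3}b\Big],\nonumber\\
M_{31}={}&F_3+u\Big[\tfrac{5-19\nu}6F_3-\tfrac{67-2\nu}6F_2+(4-\nu)\frac{G_3}b+\tfrac{1-2\nu}3\big(b^2F_1+bG_2\big)\Big],\nonumber\\
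N_{21}={}&bF_1+ub\Big[\big(\tfrac{9-39\nu}{14}-(1-\nu)y+\tfrac{5(1-2\nu)}{28}x\big)F_1-\tfrac{67-\nu}{14}F_0+(4-\nu)\frac{G_1}b\Big],\nonumber\\
M_{4m}={}&F_4,\qquad N_{3m}=bF_2 .
\end{align}
The coefficients $c_i$ are given in Table \ref{tc}. No expansion in the eccentricity has been made.

\begin{table}[h]
\caption{\label{tc}The 2PN coefficients of the quadrupole amplitudes \eqref{modes}.}
\begin{ruledtabular}
\begin{tabular}{llll}
$c_0$&$\frac1{168}(191-697\nu+463\nu^2)$&$c_5$&$-\frac1{189}(128-1486\nu+124\nu^2)$\\[3pt]
$c_1$&$c_0-2(4-\nu)^2y$&$c_6$&$\frac17(260-194\nu+41\nu^2)+\frac12(115-30\nu+2\nu^2)y$\\[3pt]
$c_2$&$\frac1{126}(55-215\nu+185\nu^2)-\frac1{84}(1823-842\nu+42\nu^2)y$&$c_7$&$\frac7{12}-\frac{54}7\nu+\frac43\nu^2$\\[3pt]
$c_3$&$\frac5{126}(1-5\nu+5\nu^2)$&$c_8$&$-\frac1{126}(4181-2896\nu+220\nu^2)-(8-14\nu)y$\\[3pt]
$c_4$&$-\frac1{63}(2257-1256\nu+122\nu^2)-(72-46\nu+4\nu^2)y$&$c_9$&$\frac1{252}(-217+716\nu+316\nu^2)$
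\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{The four amplitudes and their differential system}

By Eq.~\eqref{kep}, $(e\rho\,\ee^{iV})^m$ is a polynomial in $\rho$ plus $\rho\dot\rho$ times another one. Each term of Eq.~\eqref{modes} is therefore a combination of the $F^\kappa_n$ with $n\ge-2$ and the $G^\kappa_n$ with $n\ge-1$. Equation \eqref{ibp1} for $n\ge0$, and Eq.~\eqref{ibp2} for $n\ge1$, reduce all of these to
\begin{equation}
\cK=F^\kappa_{-1},\qquad \cS=-wG^\kappa_0,\qquad \cR=F^\kappa_{-2},\qquad \cQ=-wG^\kappa_{-1}.
\end{equation}
For example,
\begin{align}\label{ex}
\frac{e^2w^3}{b}F_2^{2+\kappa}={}&2x(1-y-2x)\cK+4(x-1)\cS+\kappa\big[4x(x-1)\cK-2x\cS\big]\nonumber\\
&+2\kappa b^2\Big\{\big[(1-3y)x-1+y-x^2\big]\cR+(x-1+y)\cQ\Big\}-\kappa^2b^2x(1-y)\cR .
\end{align}
By induction, $w^{n+1}F^\kappa_n$ and $w^{n+1}G^\kappa_n$ have coefficients polynomial in $w$ for $n\ge0$. Each mode thus contributes to $\cP$ a quadratic form in $\cK,\cS,\cR,\cQ$. Its coefficients are polynomials in $x$, $b^{\pm2}$ and $e^{-2}$. The amplitudes $\cR$ and $\cQ$ always come with a factor $\kappa$, except in the $u^2F_0$ term of $M_{22}$.

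Let $D=e\,\partial_e=(1+y)\,b\,\partial_b$, at fixed $w$ and $\kappa$. At fixed $v$ we have $D\ell=\rho\dot\rho$, $D\rho=\rho+1$ and $DV=-\dot\rho/b$. We differentiate under the integral over $v$, and reduce again with Eqs.~\eqref{ibp1} and \eqref{ibp2}, now including $n=-1$ in the first and $n=0$ in the second. This gives the closed system
\begin{align}\label{ode}
D\cK&=-\cS+\frac{\kappa}{x}\cQ, & D\cS&=-\Omega\cK-\kappa(x-\kappa)\cR,\nonumber\\
D\cR&=-(1+y)\cR-\cQ-y\cS, & D\cQ&=-\Omega\cR+yx(x-\kappa)\cK,
\end{align}
where $\Omega=x^2+\kappa x(1+2y)$. It is exact in $e$ and in $\kappa$.

\section{Computation of $W$ to all orders in $G$}\label{all}

\subsection{Frequency moments}

Let $X,Y$ be two of the four amplitudes, and let $(XY)_r$ be the coefficient of $\kappa^r$ in their product. The amplitudes are even under $(w,\kappa)\to(-w,-\kappa)$. A term $w^d(XY)_r$ of $\cP$ therefore contributes to Eq.~\eqref{W1} only if $d+r$ is even. For such indices we define
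\begin{equation}
[XY]^r_d=\frac{(8\ee^{\gamma_E})^\ep}{\pi^2}\int_0^\infty dw\,w^{d+\ep}(XY)_r .
\end{equation}
Extending the bracket linearly to $\cP$, we write
\begin{equation}\label{B}
15[\cP]=b^{-3-\ep}\cB,\qquad
W_1=\frac{2\pi}{15}\frac{\nu^2E\bar n^5a^4}{b^3}\Big(\cB\ln\frac{s\bar n}{4b}+\partial_\ep\cB\Big)_{\ep=0}.
\end{equation}
Put $\alpha_X=0$ for $X=\cK,\cS$, put $\alpha_X=1$ for $X=\cR,\cQ$, and let $\alpha=\alpha_X+\alpha_Y$. Each factor $\kappa$, $\cR$ or $\cQ$ costs at least one PN order. At 6PN we thus only need the moments with
\begin{equation}\label{range}
r+\alpha\le2 .
\end{equation}

\subsection{Time-domain representation and convergence}

Each amplitude has the form $X=\int dv\,g_X\,\ee^{iw\ell+i\kappa V}$, with the bounded functions
\begin{equation}
g_\cK=1,\qquad g_\cR=\frac1\rho,\qquad
g_\cS=\rho\Big(\frac d{d\ell}+i\kappa\dot V\Big)\dot\rho,\qquad
g_\cQ=\rho\Big(\frac d{d\ell}+i\kappa\dot V\Big)\frac{\dot\rho}\rho .
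\end{equation}
For two points of the orbit we set $v=\sigma+\delta$, $v'=\sigma-\delta$, $S=\sinh\delta$ and $C=\cosh\delta$. Then
\begin{equation}
\tau\equiv\frac{\ell-\ell'}2=eS\cosh\sigma-\delta,\qquad
\theta\equiv\frac{V-V'}2=\arg\,(e\cosh\sigma-C+ibS).
\end{equation}
Performing the integral over $w$ gives
\begin{equation}\label{td}
[XY]^r_d=\frac{2(8\ee^{\gamma_E})^\ep}{\pi^2}\,\Gamma(d+1+\ep)\iint d\sigma\,d\delta\,
\frac{\big(g_X(v)\,\bar g_Y(v')\,\ee^{2i\kappa\theta}\big)_r}{(0-2i\tau)^{d+1+\ep}} .
\end{equation}
Since $\tau=\rho(\sigma)\delta+O(\delta^3)$, the prescription in the denominator means that the $\delta$ contour passes above the origin along a small semicircle.

Now let $1/e$ be complex, in the plane ${\cal D}$ cut along the real half-lines $|1/e|\ge1$. Apart from powers of $e$, the only factors that could become singular are
\begin{equation}
\frac{\tau}{eS\cosh\sigma}=1-\frac{\delta}{eS\cosh\sigma},\qquad
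\frac{\rho}{e\cosh v}=1-\frac1{e\cosh v},\qquad \frac be=\sqrt{1-e^{-2}} .
\end{equation}
For real $\sigma$ and $\delta$, both $\delta/(S\cosh\sigma)$ and $1/\cosh v$ lie in $(0,1]$. On a compact subset of ${\cal D}$, the three factors therefore stay uniformly away from $(-\infty,0]$. This remains true on a small enough semicircle. The integrand of Eq.~\eqref{td} is then bounded by a constant times $|S\cosh\sigma|^{-d-1-{\rm Re}\,\ep}$, which is integrable along the contour. It follows that $e^\ep[XY]^r_d$ is holomorphic for $1/e\in{\cal D}$ and small $\ep$. Moreover,
\begin{equation}\label{order}
[XY]^r_d=O\big(b^{-d-1-\alpha-\ep}\big).
\end{equation}

The same argument applies to the single integral $W_2$. The terms in $\ln e$ cancel between $W_1$ and $W_2$, since both multiply the radiated energy. Hence, {\it at each of the 4PN, 5PN and 6PN levels, the expansion of $W$ in powers of $1/e$ converges to $W$ for every $e>1$.}

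The disk $|1/b|<1$ is mapped into ${\cal D}$, because $e^{-2}=y/(1+y)$. The PN reexpansion \eqref{links} only produces derivatives of the same functions, evaluated at $b=pj$. Consequently, {\it the series \eqref{chi} converges, at each of these PN levels, for $pj>1$.}

\subsection{Recursion for the expansion coefficients}

Equation \eqref{ode} yields exact linear relations among the moments,
\begin{equation}\label{rec}
D[XY]^r_d=[(DX)\,Y]^r_d+[X\,DY]^r_d .
\end{equation}
They close on the range \eqref{range}. On a term $b^{-z}$, the operator $D$ acts as multiplication by $-z(1+y)$. Let us show that these relations determine all the moments from six of them.

Take $X,Y\in\{\cK,\cR\}$, and write $\cK^+=\cS$, $\cR^+=\cQ$. The system \eqref{ode} has the form
\begin{equation}
DX=-\alpha_XX-X^++\dots,\qquad DX^+=-x^2X+\dots .
\end{equation}
Each omitted term carries a factor $\kappa$ or, by Eq.~\eqref{order}, is of higher order in $1/b$. Let $\xi_0,\dots,\xi_4$ be the coefficients of $b^{-z}$ in
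\begin{equation}
[XY]^r_d,\qquad [X^+Y]^r_d,\qquad [XY^+]^r_d,\qquad [X^+Y^+]^r_d,\qquad b^2[XY]^r_{d+2}.
\end{equation}
We argue by induction on $r$, then on the order in $1/b$ relative to Eq.~\eqref{order}, then on $d$. Let $\simeq$ denote equality up to terms already known. Equation \eqref{rec} gives
\begin{equation}
\xi_1+\xi_2\simeq(z-\alpha)\xi_0,\qquad
(z-\alpha_Y)\xi_1\simeq(z-\alpha_X)\xi_2\simeq\xi_3+\xi_4,\qquad
z\xi_3\simeq(z+2-\alpha)\xi_4 .
\end{equation}
In the last relation we used the first one with $d\to d+2$. The solution is
\begin{equation}\label{sol}
\xi_1\simeq\frac{(z-\alpha_X)(z-\alpha)}{2z-\alpha}\,\xi_0,\qquad
\xi_4\simeq\frac{z(z-\alpha_Y)}{2z+2-\alpha}\,\xi_1,
\end{equation}
and $\xi_2,\xi_3$ follow by subtraction. The denominators never vanish, because $z-\ep$ is an integer no smaller than $d+1+\alpha$.

The recursion starts at $d=r$. By Eq.~\eqref{ex}, the only moment of $\cP$ with $d<r$ is $[\cS\cS]^2_0$, and its own equation \eqref{rec} fixes it. We conclude that {\it all orders in $G$ of the 6PN-accurate $W_1$ follow, by rational operations, from the six moments}
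\begin{equation}\label{six}
[\cK\cK]^0_0\,;\qquad [\cK\cR]^0_0,\quad[\cK\cK]^1_1\,;\qquad
[\cR\cR]^0_0,\quad[\cK\cR]^1_1,\quad[\cK\cK]^2_2 .
\end{equation}
The three groups first enter at 4PN, 5PN and 6PN. The last group only arises from the square of $k\approx3uy$ in the Newtonian quadrupole, so it only affects the coefficients $A_{n40}$. Each term of $[\cP]$ is $O(b^{-3})$. Therefore $A_n$ needs the moments \eqref{six} through the relative order $b^{-n}$ at most.

\subsection{The six integrals and the term $W_2$}

For $d=r$, the integrand of Eq.~\eqref{td} has only a simple pole at $\delta=0$. Define
\begin{equation}\label{Phi}
\Phi=\frac{g\,\theta^r}{\tau^{r+1}},\qquad
g=1,\quad\frac{\rho+\rho'}{2\rho\rho'},\quad\frac1{\rho\rho'}\qquad\text{for}\quad XY=\cK\cK,\quad\cK\cR,\quad\cR\cR .
\end{equation}
Its residue at $\delta=0$ is $\Phi_0=b^r\rho^{-2r-1-\alpha}$. Combining the two signs of $\delta$ turns Eq.~\eqref{td} into
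\begin{equation}
[XY]^r_r=(-1)^{r+1}\frac{2(4\ee^{\gamma_E})^\ep}{\pi^2}\frac{\Gamma(r+1+\ep)}{r!}\sin\frac{\pi\ep}2\int d\sigma\int_0^\infty d\delta\,\Phi\,\tau^{-\ep},
\end{equation}
continued from $\ep<0$. To first order in $\ep$ this is
\begin{equation}\label{seed}
[XY]^r_r=\frac{(-1)^r}\pi\int_{-\infty}^\infty d\sigma\Big\{\Phi_0+\ep\Big[\Phi_0\Big(H_r+\ln\frac2\rho\Big)-{\rm Pf}\!\int_0^\infty d\delta\,\Phi\Big]\Big\}.
\end{equation}
Here $H_0=0$, $H_1=1$, $H_2=\frac32$, and the finite part is the limit of $\int_{\delta_0}^\infty d\delta\,\Phi+\Phi_0\ln(\delta_0/2)$ as $\delta_0\to0$.

The terms in $\Phi_0$ follow from the binomial expansion of $\rho^{-z}$, and from its $z$ derivative. With $B_z=\sqrt\pi\,\Gamma(\frac z2)/\Gamma(\frac{z+1}2)$,
\begin{equation}\label{loc}
\int\frac{dv}{\rho^z}=\frac{B_z}{b^z}\,{}_2F_1\big(\tfrac z2,\tfrac{1-z}2;\tfrac12;-y\big)
+\frac{zB_{z+1}}{b^{z+1}}\,{}_2F_1\big(\tfrac{z+1}2,1-\tfrac z2;\tfrac32;-y\big).
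\end{equation}
This formula also gives $W_2$ to all orders. In the original quasi-Keplerian parametrization, $r=\rho_r/u$ with $\rho_r=e_r\cosh v-1$, and ${\cal F}(t,t)\,dt/dv$ is a polynomial in $1/\rho_r$. One then uses Eq.~\eqref{loc} with $b$ replaced by $b_r=\sqrt{e_r^2-1}$, where
\begin{equation}\label{br}
b_r^2=p^2j^2\big[1-(4-\nu)p^2+(12-\tfrac{17}4\nu)p^4\big]-(6-\nu)p^2+(9+\tfrac{79}4\nu)p^4-4(4-7\nu)p^2/j^2 .
\end{equation}

\section{Analysis of the transcendental structure}\label{trans}

\subsection{Arbitrary orders}

Put $z_1=\ee^\sigma$ and $z_2=\ee^\delta$. At any order in $1/e$, the integrand \eqref{Phi} is a polynomial in $\ln z_2$ and in $\arctan(z_1z_2)-\arctan(z_1/z_2)$, with rational functions as coefficients. It is singular only at the zeros of
\begin{equation}
z_1,\qquad z_2,\qquad z_1\pm i,\qquad z_2\pm1,\qquad z_1z_2\pm i,\qquad z_1\pm iz_2 .
\end{equation}
These factors are at most linear in $z_1$. In that situation the $z_1$ integral is a combination of hyperlogarithms of $z_2$, singular only where a coefficient or a pairwise resultant of the factors vanishes \cite{Brown}. Here this means $z_2=0$ or $z_2^4=1$. Every coefficient of the six moments is thus given, after finitely many steps, by multiple polylogarithms at fourth roots of unity.

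\subsection{Even orders in $G$}

A much sharper statement holds for even $n$, that is, for the odd powers of $1/b$ in $W$. Both $\cP$ and Eq.~\eqref{ode} involve $w$ and $b$ only through $x$ and $b^2$. These orders therefore only need the odd powers of $1/e$ in $b^{-r}[XY]^r_r$.

Consider the first three moments of Eq.~\eqref{six}, and define
\begin{equation}
Y_{m,l}(\delta)=\int\frac{d\sigma}{\cosh^m\sigma\,\cosh^l(\sigma+\delta)}=Y_{l,m}(\delta),\qquad
Y_{m,l+2}=\frac{l^2-\partial_\delta^2}{l(l+1)}Y_{m,l}\quad(l\ge1).
\end{equation}
The geometric series for $1/\tau$ and $1/\rho$ give the three functions $\int d\sigma\,\Phi$ as
\begin{equation}\label{ser}
\sum_{m\ge0}\frac{\delta^mB_{m+1}}{(eS)^{m+1}},\qquad
\sum_{m\ge0,\,l\ge1}\frac{\delta^mY_{m+1,l}}{e^l(eS)^{m+1}},\qquad
b\sum_{m\ge0,\,l\ge1}\frac{(m+1)\delta^m}{e^l(eS)^{m+2}}\int_0^\delta Y_{m+2,l}\,.
\end{equation}
Let $T=\tanh(\delta/2)$ and $\lambda=dT/d\delta=(1-T^2)/2$. Then $Y_{2,1}=\pi\lambda$. By the recursion, any $Y_{m,l}$ with $m,l\ge1$ and $m+l$ odd is $\pi\lambda$ times a rational polynomial in $T^2$. We also have $d\delta/S=dT/T$ and $1/S=\lambda/T$. Each odd power of $1/e$ in Eq.~\eqref{ser} therefore leads to integrals
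\begin{equation}
\pi\,{\rm Pf}\int_0^1dT\,\delta^mP(T),
\end{equation}
where $P$ is a Laurent polynomial of parity $(-1)^{m+1}$, with rational coefficients.

For $m=0$ the integral is rational. For $m\ge1$, we subtract from $P$ a multiple of $1/T$ if $m$ is even, or a constant if $m$ is odd. We choose it so that the remainder is $\partial_T[(1-T^2)P_1]$, with $P_1$ a Laurent polynomial of parity $(-1)^m$. Integration by parts turns the remainder into a rational number minus $2m\,{\rm Pf}\int dT\,\delta^{m-1}P_1$. By induction we are left with
\begin{equation}
\int_0^1dT\,\delta^m=2\,m!\,(1-2^{1-m})\zeta_m\quad(m\text{ odd}),\qquad
\int_0^1\frac{dT}T\delta^m=2\,m!\,(1-2^{-m-1})\zeta_{m+1}\quad(m\text{ even}).
\end{equation}
The first expression is to be read as $2\ln2$ when $m=1$. Only $m\le n$ occurs in $A_n$. At these orders Eq.~\eqref{loc} adds only rational multiples of $\pi$ and $\pi\ln2$.

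We have thus shown that, {\it for every even $n$, and for all $(q,k)$ through 6PN except $(4,0)$,}
\begin{equation}\label{span}
\pi^{-1}A_{nqk}\in\mathbb Q+\mathbb Q\ln2+\mathbb Q\,\zeta_3+\mathbb Q\,\zeta_5+\dots+\mathbb Q\,\zeta_{n+1}.
\end{equation}
For these coefficients, the cancellation of Catalan's constant observed at $G^6$ in Ref.~\cite{G7} persists at all even orders.

\section{Final results at order $G^8$}\label{final}

The integrands needed for $A_4$ are listed in Appendix \ref{val}. Inserting them in Eq.~\eqref{seed}, and keeping only the terms that enter $A_0$, $A_2$ and $A_4$, we obtain
\begin{align}\label{values}
b^{1+\ep}[\cK\cK]^0_0&=1+\ep y\big(-\tfrac14+\tfrac78\zeta_3\big)+\ep y^2\big(\tfrac3{32}+\tfrac{21}4\zeta_3-\tfrac{837}{128}\zeta_5\big),\nonumber\\
b^{3+\ep}[\cK\cR]^0_0&=1+\ep\big(\tfrac23+\tfrac43\ln2\big)+\ep y\big(-\tfrac{17}{35}+\tfrac{159}{140}\zeta_3\big),\nonumber\\
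-b^{2+\ep}[\cK\cK]^1_1&=\tfrac12+\ep+y\big[\tfrac32+\ep\big(\tfrac{61}{72}+\tfrac49\ln2+\tfrac{49}{16}\zeta_3\big)\big],\nonumber\\
b^{3+\ep}[\cR\cR]^0_0&=\tfrac12+\ep\ln2+y\big[\tfrac32+\ep\big(\tfrac{49}{36}+\tfrac{47}9\ln2-\tfrac78\zeta_3\big)\big],\nonumber\\
-b^{4+\ep}[\cK\cR]^1_1&=\tfrac32+\tfrac1{15}\ep\,(31+29\ln2+16\,\cC),\nonumber\\
b^{3+\ep}[\cK\cK]^2_2&=\tfrac38+\ep\big(\tfrac{13}{16}+\tfrac7{32}\zeta_3\big).
\end{align}
The fifth line contains the constant
\begin{equation}\label{C}
\cC=\int_0^\infty d\delta\,\frac{\delta\ln C}{S^2}
=\int_0^\infty d\delta\,(\coth\delta-1)(\delta\tanh\delta+\ln C)
=\frac{\pi^2}{24}+\frac{\ln^22}2 .
\end{equation}

The recursion \eqref{rec} now gives all the other moments. For instance, the first step of Eq.~\eqref{sol} yields $b^{3+\ep}[\cK\cK]^0_2=\frac18+\frac5{16}\ep+\dots$. Equations \eqref{P}, \eqref{kappa} and \eqref{modes} then give $\cB$. Its new terms, and those of $W_2$, are recorded in Appendix \ref{val}. Finally we pass to $p$ and $j$ with Eqs.~\eqref{links} and \eqref{br}.

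The nonlogarithmic $O(G^8)$ coefficients are displayed in Table \ref{tA}. The constant $\cC$ appears in $A_{440}$ alone, the one case left out of Eq.~\eqref{span}. The coefficient of $\ln(p/2)$ in $A_4$ is
\begin{equation}\label{Aln}
\pi\Big[-\frac{595}3+\Big(-\frac{15813}8+\frac{10535}6\nu\Big)p^2
+\Big(-\frac{19319}{54}+\frac{32213}4\nu-\frac{68425}{12}\nu^2\Big)p^4\Big].
\end{equation}

\begin{table}[h]
\caption{\label{tA}The $O(G^8)$ coefficients of the scattering angle \eqref{chi}, through 6PN.}
\begin{ruledtabular}
\begin{tabular}{ll}
$\pi^{-1}A_{400}$&$\frac{80017}{288}-\frac{77371}6\zeta_3+\frac{1793505}{128}\zeta_5$\\[4pt]
$\pi^{-1}A_{420}$&$\frac{514179661}{633600}-\frac{1471232}{225}\ln2+\frac{50085623}{704}\zeta_3-\frac{85690665}{1024}\zeta_5$\\[4pt]
$\pi^{-1}A_{421}$&$-\frac{528935}{576}+\frac{910217}{12}\zeta_3-\frac{20738535}{256}\zeta_5$\\[4pt]
$\pi^{-1}A_{440}$&$-\frac{2518762604831}{1383782400}+\frac{2378350832}{675675}\ln2-\frac{11264}{25}\big(\pi^2+12\ln^22\big)-\frac{16187653757}{137280}\zeta_3+\frac{1225231755}{8192}\zeta_5$\\[4pt]
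$\pi^{-1}A_{441}$&$-\frac{3760265711}{96096000}+\frac{42758034176}{1126125}\ln2-\frac{39063606599}{91520}\zeta_3+\frac{497938275}{1024}\zeta_5$\\[4pt]
$\pi^{-1}A_{442}$&$\frac{777967}{1024}-\frac{20811791}{96}\zeta_3+\frac{941959335}{4096}\zeta_5$
\end{tabular}
\end{ruledtabular}
\end{table}

The computation can be compared with published results in three ways.

(i) It reproduces the 6PN-accurate $A_0$ of Ref.~\cite{BDG}.

(ii) It reproduces the six $O(G^6)$ coefficients in Table I of Ref.~\cite{G7}, including their $\ln2$ and $\zeta_3$ terms. One of them is $\pi^{-1}A_{240}=\frac{1033549}{4536}+\frac{10704}7\ln2-\frac{40711}{128}\zeta_3$.

(iii) At $\ep=0$, $\cB$ must give the radiated energy. Its terms of order $y^0$, $y$ and $y^2$ agree, for each power of $\nu$, with the closed-form 2PN energy loss in Eqs.~(4.40)--(4.42) of Ref.~\cite{BG1}. This confirms Eq.~\eqref{Aln}. It also tests the amplitudes \eqref{modes}, and the $\ep^0$ part of the recursion, at order $G^8$.

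We know of no independent computation of the 5PN and 6PN entries of Table \ref{tA}.

\section{Discussion}

We have reduced the 6PN-accurate first-order-tail action to the six integrals \eqref{six}. They determine the nonlocal scattering angle at every order in $G$. Written in terms of $1/e$, the expansion converges for all hyperbolic orbits, so it also describes large deflections wherever the PN approximation applies.

The transcendental content at even orders in $G$ has a simple origin. Newtonian motion, and the terms linear in the periastron advance, produce only $\ln2$ and odd zeta values. Other constants need the square of the periastron advance, and one of them appears at order $G^8$.

We have evaluated only one new order explicitly. For odd orders in $G$, and for $A_{n40}$, we have shown only that the coefficients are polylogarithms at fourth roots of unity, and a smaller set of constants may well suffice. We have not treated the 5.5PN second-order tail, the local flexibility term of Ref.~\cite{BDG}, or the averaged Hamiltonian of bound orbits. Since the amplitudes \eqref{modes} are exact in the eccentricity, they could serve as input for the continuation to bound orbits proposed in Ref.~\cite{Porto}.

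\appendix

\section{Multipole moments}\label{mom}

We use the harmonic-coordinate moments of Ref.~\cite{ABIQ}. Their overall mass factors are included in Eqs.~\eqref{W1} and \eqref{P}. In this Appendix a dot means $d/dt$, and $U=\dot r+ir\dot\phi$. The modes are
\begin{align}
I_{22}&=r^2\ee^{2i\phi}(a_1+a_2\dot rU+a_3U^2),\qquad
I_{20}=r^2(a_1+a_2\dot r^2+a_3|U|^2),\nonumber\\
I_{33}&=r^3\ee^{3i\phi}\big[a_4+(1-2\nu)U(U-\dot r)\big],\qquad
I_{31}=r^3\ee^{i\phi}\big[a_4+\tfrac{1-2\nu}3\big(U^2+2|U|^2-\dot r(2U+\bar U)\big)\big],\nonumber\\
J_{21}&=r^3\dot\phi\,\ee^{i\phi}\Big[1+\tfrac{13-68\nu}{28}|U|^2+\tfrac{27+30\nu}{14r}+\tfrac{5(1-2\nu)}{28}\dot rU\Big],\qquad
I_{4m}=r^4\ee^{im\phi},\qquad J_{3m}=r^4\dot\phi\,\ee^{im\phi},
\end{align}
with
\begin{align}
a_1={}&1+\tfrac{29}{42}(1-3\nu)|U|^2-\tfrac{5-8\nu}{7r}+\tfrac{253-1835\nu+3545\nu^2}{504}|U|^4
+\tfrac{2021-5947\nu-4883\nu^2}{756r}|U|^2\nonumber\\
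&-\tfrac{131-907\nu+1273\nu^2}{756r}\dot r^2-\tfrac{355+1906\nu-337\nu^2}{252r^2},\nonumber\\
a_2={}&-\tfrac47(1-3\nu)-\tfrac{26-202\nu+418\nu^2}{63}|U|^2-\tfrac{1085-4057\nu-1463\nu^2}{378r},\nonumber\\
a_3={}&\tfrac{11}{21}(1-3\nu)+\tfrac{41-337\nu+733\nu^2}{126}|U|^2+\tfrac{5(1-5\nu+5\nu^2)}{63}\dot r^2+\tfrac{742-335\nu-985\nu^2}{189r},\nonumber\\
a_4={}&1+\tfrac{5-19\nu}6|U|^2-\tfrac{5-13\nu}{6r}.
\end{align}
A few terms of $a_1$ and $J_{21}$ are printed differently in Table I of the arXiv version of Ref.~\cite{BDG}. The values above are those that reproduce its results.

\section{Intermediate results at order $G^8$}\label{val}

Let $\Delta=\cosh^2\sigma+S^2$ and $\theta_0=\arctan(S/\cosh\sigma)$. Then
\begin{equation}
\rho\rho'=e^2\Delta-2eC\cosh\sigma+1,\qquad \rho+\rho'=2eC\cosh\sigma-2,\qquad
\theta=\theta_0+\frac{SC}{e\Delta}+O(e^{-2}).
\end{equation}
Besides Eq.~\eqref{ser}, the $\sigma$ integrations require only partial fractions and $\delta$ derivatives of
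\begin{equation}
\int d\sigma\,\frac{\cosh\sigma}\Delta=\frac\pi C,\qquad
\int d\sigma\,\frac{\theta_0}{\cosh^2\sigma}=\pi T,\qquad
\int d\sigma\,\frac{\theta_0}\Delta=\frac{\pi\ln C}{SC}.
\end{equation}
With $\beta=\delta/S$, the relevant terms of $\pi^{-1}S\int d\sigma\,\Phi$ are
\begin{align}
[\cK\cK]^0_0:\quad&\frac1e+\frac{\beta^2}{2e^3}+\frac{3\beta^4}{8e^5},\nonumber\\
[\cK\cR]^0_0:\quad&\frac{\lambda(1+\beta)}{e^3}+\frac{\lambda(1+\lambda)(1+\beta^3)+3\lambda^2(\beta+\beta^2)}{2e^5},\nonumber\\
[\cK\cK]^1_1:\quad&b\lambda\Big[\frac1{e^3}+\frac{(3-T^2)(1+2\beta)+(9-T^2)\beta^2}{4e^5}\Big],\nonumber\\
[\cR\cR]^0_0:\quad&\frac\lambda{Ce^3}+\frac1{e^5}\Big[\frac1{C^3}+\frac1{2C}-\frac{\lambda+\lambda^2}2
+\beta\Big(\frac1{C^2}-\lambda^2\Big)+\beta^2\Big(\frac1C-\lambda-\frac{\lambda^2}2\Big)\Big],\nonumber\\
[\cK\cR]^1_1:\quad&\frac1{e^4}\Big[\frac{2(C-\beta)\ln C}{S^4}-\frac1{2S^2C}+\frac{T(2C\beta-1)}{S^3}+\frac{(2C+1)\lambda^2}{2C}\Big],\nonumber\\
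[\cK\cK]^2_2:\quad&\frac2{e^3S^2}\int_0^\delta d\delta'\,\Big(\frac{CT}{S^2}-\frac{\ln C}{S^3}\Big)(\delta').
\end{align}
Integration by parts in $\delta$ leads to Eq.~\eqref{values}.

Two pieces of $\cB$ are useful as checkpoints. The 5PN term linear in $k$ is
\begin{equation}
uy\Big[2376+\tfrac17\ep\,(35361+27648\ln2)\Big]
+uy^2\Big[12240+\ep\big(\tfrac{59098361}{4620}+\tfrac{210176}{15}\ln2+\tfrac{2133045}{88}\zeta_3\big)\Big].
\end{equation}
The 6PN term quadratic in $k$ is
\begin{equation}
u^2y\Big[1080+\ep\,(1701+2160\ln2)\Big]
+u^2y^2\Big[39204+\ep\big(\tfrac{12448518}{175}+\tfrac{19744464}{175}\ln2+\tfrac{811008}{35}\cC-\tfrac{59535}4\zeta_3\big)\Big].
\end{equation}
Table \ref{tB} gives the full $y^2$ term of $\cB$, written as $y^2(\cB'+\ep\,\cB'')$. It also gives the nonlogarithmic part $L$ of the corresponding term of $W_2$,
\begin{equation}
W_2\supset\frac{2\pi}{15}\frac{\nu^2E\,u^{7/2}}{b_r^7}\Big(L+L^{\ln}\ln\frac{2b_r}{us}\Big).
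\end{equation}
Here $L^{\ln}$ is fixed by the radiated energy. The lower orders of $\cB$ and $W_2$, which also enter $A_4$ through Eqs.~\eqref{links} and \eqref{br}, are equivalent to those of Refs.~\cite{BDG,G7}.

\begin{table}[h]
\caption{\label{tB}Coefficients of the monomials in $u$ and $\nu$ in $\cB'$, $\cB''$ and $L$.}
\begin{ruledtabular}
\begin{tabular}{llll}
&$\cB'$&$\cB''$&$L$\\ \hline
$1$&$425$&$\frac{11165}{96}+\frac{55265}2\zeta_3-\frac{3843225}{128}\zeta_5$&$-\frac{2135}3$\\[4pt]
$u$&$\frac{97825}8$&$\frac{968584813}{98560}+\frac{210176}{15}\ln2+\frac{177490505}{704}\zeta_3-\frac{1835338725}{7168}\zeta_5$&$\frac{1575659}{336}$\\[4pt]
$u\nu$&$-\frac{20535}2$&$-\frac{495059}{64}-\frac{3763155}8\zeta_3+\frac{902934675}{1792}\zeta_5$&$\frac{177743}{84}$\\[4pt]
$u^2$&$\frac{160830983}{1008}$&$\frac{65716067706773}{387459072}+\frac{76747479952}{315315}\ln2+\frac{811008}{35}\cC+\frac{227997058839}{128128}\zeta_3-\frac{98151635025}{57344}\zeta_5$&$\frac{11366461}{1728}$\\[4pt]
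$u^2\nu$&$-\frac{6759349}{28}$&$-\frac{8499762926003}{33633600}-\frac{44711693312}{175175}\ln2-\frac{643272543863}{128128}\zeta_3+\frac{4600242675}{896}\zeta_5$&$-\frac{11785881}{448}$\\[4pt]
$u^2\nu^2$&$\frac{428925}4$&$\frac{2366676205}{21504}+\frac{132145175}{32}\zeta_3-\frac{125697360825}{28672}\zeta_5$&$-\frac{621547}{672}$
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
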